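\documentclass[letterpaper,12pt]{article}

\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}{Observation}

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ch}{ch}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Asymptotics of the chromatic number for linear matroid matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kahn proved that the number of matchings needed to cover a multigraph is asymptotic to its fractional relaxation. Matching theory has two classical extensions: stable sets in claw-free graphs, and matchings in linear matroids. King and Reed carried Kahn's theorem in the first direction, to quasi-line graphs. We treat the second. For any family of $n$ lines in a vector space over any field, we prove that the chromatic number, and even the list chromatic number, is at most $\chi_f+O(\chi_f^{2/3}\log^{1/3}n)$. Thus the three parameters agree asymptotically once $\chi_f$ is large compared with the logarithm of the dimension. This is false for general matroids. The proof also yields a randomized asymptotic approximation scheme.
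\end{abstract}

\section{Introduction}

In a colouring problem we partition a finite set into as few feasible subsets as possible. The optimum is the chromatic number $\chi$. If instead we give the feasible subsets nonnegative weights covering each element once, the least total weight is the fractional chromatic number $\chi_f$. The two can be far apart, and it is a basic problem to understand which structures keep them close. The model result concerns edge colouring, where the feasible sets are the matchings of a multigraph. Here $\chi$ is NP-hard to compute \cite{holyer}, but Kahn \cite{kahn96,kahn00} proved:

\begin{theorem}\label{thm:kahn}
The chromatic index and the list chromatic index of a multigraph are $(1+o(1))\chi_f$ as its fractional chromatic index $\chi_f$ tends to infinity.
\end{theorem}

For the chromatic index the gap is now known to be at most one, by the proof of the Goldberg--Seymour conjecture \cite{cjz}.

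Much of matching theory extends to stable sets in claw-free graphs and to matchings in linear matroids (see \cite{lp}, Chapters 11 and 12), so it is natural to ask whether Theorem \ref{thm:kahn} does. King and Reed \cite{kr} studied the first extension. They proved that $\chi\le\chi_f+3\sqrt{\chi_f}$ for quasi-line graphs. They also pointed out that no such bound holds for all claw-free graphs, because of the complements of disjoint unions of $5$-cycles.

This paper is about the second extension, also known as linear matroid parity. Let $V$ be a finite-dimensional vector space over a field $F$. A {\em line} is a two-dimensional subspace of $V$. Throughout, $E$ is a family of $n\ge2$ lines, with repetitions allowed. A subfamily $M$ is a {\em matching} if its span has dimension $2|M|$. A {\em colouring} of $E$ is a partition into matchings, and $\chi(E)$ and $\chi_f(E)$ are defined accordingly. The {\em list chromatic number} $\ch(E)$ is the least $k$ such that $E$ can be coloured from any assignment of lists of $k$ colours to its lines. Clearly $\chi_f(E)\le\chi(E)\le\ch(E)$. We prove:

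\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that any family $E$ of $n\ge 2$ lines, over any field, satisfies
$$\ch(E)\le\chi_f(E)+C\,\chi_f(E)^{2/3}(\ln n)^{1/3}.$$
\end{theorem}

Since $n\le\chi_f(E)\dim V$, it follows that $\chi(E)$ and $\ch(E)$ are $(1+o(1))\chi_f(E)$ whenever $\chi_f(E)/\log\dim V\to\infty$. The method is also algorithmic:

\begin{theorem}\label{thm:algo}
For each fixed $\epsilon>0$ there is a randomized polynomial-time algorithm which, with probability at least $\frac12$, colours $E$ using at most $(1+\epsilon)\chi_f(E)+O_\epsilon(\log^2n)$ colours. It accesses $E$ only by asking whether given subfamilies are matchings.
\end{theorem}

These theorems apply to each of the following problems.
\begin{itemize}
\item {\em Edge colouring.} An edge is represented by the span of two coordinate vectors.
\item {\em Covering by common independent sets} of two loopless matroids represented over $F$. An element with vectors $a$ and $b$ is represented by the span of $(a,0)$ and $(0,b)$.
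\item {\em Matchoid colouring}, which contains both of the above. Each vertex of a loopless multigraph carries a loopless $F$-representable matroid on its incident edges, and each colour class must be independent at every vertex.
\item {\em Arboricity of $3$-uniform hypergraphs.} A triple $\{u,v,w\}$ of coordinate vectors is represented by the span of $u-v$ and $v-w$. The matchings are the sets of triples containing no Berge cycle \cite{lovasz80}.
\end{itemize}

To our knowledge, asymptotically tight bounds were not known for the last two problems, nor for lines in general. For the second problem there is a substantial literature, which does not require representability. Aharoni and Berger \cite{ab} obtained a bound within a factor of two, and Aharoni, Berger, Guo, and Kotlar \cite{abgk} extended it to lists. Arndt, Moseley, Pruhs, Swamy, and Zlatin \cite{ampsz} gave a randomized approximation scheme for instances of large chromatic number, and Montgomery and Sauermann \cite{ms} proved an asymptotic covering version of Rota's basis conjecture. For very recent work on covering in matroids and polymatroids, see \cite{coherent,polymatroid}.

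In contrast, Theorem \ref{thm:main} does require representability, and the example of King and Reed shows why. Let $G$ be the complement of $k$ disjoint $5$-cycles. Give rank $2$ to each vertex of $G$, rank $3$ to each adjacent pair, and rank $4$ to every other set of at least two vertices. This function is monotone and submodular, so it is the rank function of a family of lines in some matroid \cite{helgason}. The matchings of this family are the stable sets of $G$, so $n=5k$, $\chi_f=\frac52k$, and $\chi=3k$.

Kahn's proof rests on Edmonds' description of the matching polytope, and that of King and Reed on a structure theorem for quasi-line graphs. We use no explicit description of our polytope. Instead we show, by an algebraic argument, that it has few essentially different constraints. Section \ref{sec:sketch} outlines the proof of Theorem \ref{thm:main}, the next three sections supply the details, and Section \ref{sec:algo} proves Theorem \ref{thm:algo}. First we collect the standard facts that we need.

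\subsection{The algebraic foundation}

\subsubsection{Matchings and weightings}

A {\em weighting} is a vector $w\in\mathbb R_{\ge0}^E$. We write $w(S)=\sum_{e\in S}w_e$ and $s^+=\max\{s,0\}$. Let $\nu(w)$ be the maximum weight of a matching, and let $\nu(S)$ be the maximum size of a matching contained in $S$. Let $P$ be the convex hull of the incidence vectors $\one_M$ of the matchings. Since subsets of matchings are matchings, a vector $x\ge0$ lies in $kP$ precisely if $w\cdot x\le k\nu(w)$ for every weighting $w$. For $R\subseteq E$, the number $\chi_f(R)$ is the least $k$ with $\one_R\in kP$. In particular $|S\cap R|\le\chi_f(R)\nu(S)$ for every $S$.

\begin{observation}\label{obs}
Let $B$ and $N$ be matchings, and let $M$ be maximal among matchings with $B\subseteq M\subseteq B\cup N$. Then $|N\setminus M|\le2|B\setminus N|$. In particular, every maximal matching in a set $S$ has at least $\nu(S)/2$ lines.
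\end{observation}

\begin{proof}
Work modulo the span of $M\cap N$. The lines of $N\setminus M$ are independent, and each of them contains a nonzero vector of the span of $B\setminus N$.
\end{proof}

\subsubsection{Pfaffians}

Fix a basis of $V$, and a basis $a_e,b_e$ of each line $e$. Let $\omega_e$ be the alternating matrix $a_eb_e^T-b_ea_e^T$. For a set $I$ of $2q$ coordinates, the corresponding principal sub-Pfaffian has the expansion
\begin{equation}\label{eq:pf}
\Pf_I\Big(\sum_ez_e\omega_e\Big)=\sum_{|M|=q}{\det}_I(M)\prod_{e\in M}z_e,
\end{equation}
where $\det_I(M)$ is the determinant of the vectors $a_e,b_e$ $(e\in M)$ restricted to $I$. This connection with matchings goes back to Lov\'asz \cite{lovasz79}. A set $M$ of size $q$ is a matching precisely if $\det_I(M)\ne0$ for some $I$. The identity remains valid if some pairs $a_e,b_e$ are dependent, so we may also apply it in quotients of $V$.

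If $A$ is an invertible alternating matrix, then each off-diagonal entry of $A^{-1}$ is, up to sign, a principal sub-Pfaffian of $A$ divided by $\Pf A$. The diagonal entries of $A^{-1}$ are zero.

\subsubsection{Degrees}

As in \cite{ik}, we record weights as exponents. Let $F'$ be obtained from $F$ by adjoining infinitely many indeterminates. Let $K$ be the field of quotients of finite sums $\sum_sc_st^s$, with real exponents $s$ and coefficients $c_s\in F'$. The {\em degree} of such a sum is its largest exponent. We set $\deg(f/g)=\deg f-\deg g$ and $\deg0=-\infty$. The elements of degree at most zero form a ring $\mathcal O$. Letting $t\to\infty$ gives a ring homomorphism from $\mathcal O$ to $F'$, called the {\em residue}. An element of $\mathcal O$ has nonzero residue precisely if its degree is zero.

\section{A proof sketch}\label{sec:sketch}

We colour $E$ one colour at a time. Each colour class is drawn at random from a point of $P$ that describes the uncoloured lines, and we must ensure that this point stays in $P$. This calls for a concentration inequality and a union bound, which are our first two lemmas.

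\begin{lemma}\label{lem:a}
Let $x\in P$ and let $\ell$ be a positive integer. There is a random matching $M$ such that
$$\Ex\exp(-p(M))\le\exp\big(-(1-4/\ell)\,p\cdot x\big)\qquad\text{for all }p\in[0,1/(2\ell^2)]^E.$$
\end{lemma}

\begin{lemma}\label{lem:b}
There are families $\mathcal S_1,\dots,\mathcal S_n$ of subsets of $E$, called {\em test sets}, with the following properties, where $C_1$ is an absolute constant.
\begin{itemize}
\item[(i)] $|\mathcal S_j|\le n^{C_1j}$, and $\nu(S)\le j$ for every $S\in\mathcal S_j$.
\item[(ii)] Let $\alpha,\beta\ge0$ and $y\in\alpha P$. If $x\ge0$ satisfies $x(S)\le y(S)+\beta j$ for all $j$ and all $S\in\mathcal S_j$, then $x\in(\alpha+28\beta)P$.
\end{itemize}
\end{lemma}

Together they let us halve the fractional chromatic number with almost no waste. Let $C_2=2(C_1+3)$.

\begin{lemma}\label{lem:c}
Let $\ell\ge504$ and $m\ge C_2\ell^3\ln n$ be integers. Suppose that $R\subseteq E$ has $\chi_f(R)\le2m$, and that each line of $R$ has a list of $m$ colours. Then some lines of $R$ can be coloured from their lists so that the set $R'$ of uncoloured lines has $\chi_f(R')\le(1+1008/\ell)m$.
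\end{lemma}

To prove Lemma \ref{lem:a} we show that a matching which no small exchange improves has nearly maximum weight. By duality, we can then steer a random walk on matchings towards $x$ using only small steps. This is done in Section \ref{sec:random}.

Lemma \ref{lem:b} is the heart of the paper. Its source is that the derivative of the Pfaffian at a singular matrix is described by just two vectors. It follows that the constraints of $P$ depend on only $O(\dim V)$ parameters, which lets us count them. A truncation argument then replaces $\dim V$ by the matching number of the lines whose weight is large. We give the details in Section \ref{sec:count}.

Lemma \ref{lem:c} follows by applying a martingale inequality to every test set, as we show in Section \ref{sec:proof}.

\subsection{The easy case}

Repeated use of Lemma \ref{lem:c} brings $\chi_f$ down to $O(\log n)$, where we can afford to lose a constant factor. For this we use the topological method of \cite{ab,abgk}, and we claim no novelty for the following lemma.

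\begin{lemma}\label{lem:easy}
Every $R\subseteq E$ satisfies $\ch(R)\le\lceil2\chi_f(R)\rceil$.
\end{lemma}

For a simplicial complex $\mathcal K$, let $\eta(\mathcal K)$ be the least $i\ge0$ with $\widetilde H_{i-1}(\mathcal K;\mathbb Q)\ne0$, or $\infty$ if there is none. This parameter is additive under joins. We need the topological Hall theorem \cite{ah,meshulam}:

\begin{theorem}\label{thm:hall}
Let the vertices of a complex $\mathcal K$ be partitioned into sets $W_e$, $e\in R$. Suppose that for every $S\subseteq R$, the subcomplex induced on $\bigcup_{e\in S}W_e$ has $\eta\ge|S|$. Then some face of $\mathcal K$ meets every $W_e$.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{lem:easy}]
For any family $S$ of lines, let $\mathcal C(S)$ be the complex of its matchings. We claim that $\eta(\mathcal C(S))\ge\nu(S)/2$, and use induction on $|S|$. We may assume $S\ne\emptyset$.

Let $N$ be a maximum matching. Start with the full simplex on $N$, which is acyclic. For each nonempty matching $B\subseteq S\setminus N$, in order of increasing size, add all faces $B\cup T$ with $T\subseteq N$. These sets $T$ form the matching complex $\mathcal L$ of a smaller family of lines, in the quotient of $V$ by the span of $B$. By Observation \ref{obs} and induction, $\eta(\mathcal L)\ge|N|/2-|B|$. The relative homology of this step in dimension $i$ is $\widetilde H_{i-|B|}(\mathcal L)$, which vanishes when $i+1<|N|/2$. The claim follows.

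Now take lists of size at least $2\chi_f(R)$, and let $R_c$ be the set of lines whose list contains $c$. Let $\mathcal K$ be the join of disjoint copies of the complexes $\mathcal C(R_c)$, and let $W_e$ consist of the copies of $e$. The subcomplex corresponding to $S\subseteq R$ has
$$\eta=\sum_c\eta(\mathcal C(S\cap R_c))\ge\sum_c\frac{|S\cap R_c|}{2\chi_f(R)}\ge|S|,$$
so Theorem \ref{thm:hall} gives the colouring.
\end{proof}

\section{Finding a good random matching}\label{sec:random}

We begin with the local search bound. For unit weights, Lee, Sviridenko, and Vondr\'ak \cite{lsv} showed that local search is an approximation scheme in every matroid, and Hamada and Iwata \cite{hi} showed that much smaller exchanges suffice in linear matroids. A weighted approximation scheme appears in \cite{setpacking}. We give a short direct proof of the statement we need. The idea of expanding an inverse as a power series comes from Bl\"aser, Jindal, and Pandey \cite{bjp}.

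\begin{lemma}\label{lem:local}
Let $w$ be a weighting and $M$ a matching. If $w(M')\le w(M)$ for every matching $M'$ with $|M'\setminus M|\le\ell$, then $\nu(w)\le(1+1/\ell)w(M)$.
\end{lemma}

\begin{proof}
Let $N$ be a matching of maximum weight. Enlarge $V$ if necessary so that its dimension is even. Using new lines of weight zero, extend $M$ and $N$ to matchings $M^*$ and $N^*$ that span $V$. Set
$$A=\sum_{e\in M^*}t^{w_e}\omega_e,\qquad B=\sum_{e\in N^*}t^{w_e}\omega_e.$$
By \eqref{eq:pf}, $\deg\Pf A=w(M)$ and $\deg\Pf B=w(N)$.

Let $s$ be a formal variable and let $i\le\ell$. In any principal sub-Pfaffian of $A+sB$, the coefficient of $s^i$ is an $F$-linear combination of terms $t^{w(M')}$, where $M'\subseteq E$ is a matching with $|M'\setminus M|\le i$. By hypothesis, this coefficient lies in $\mathcal O$ after division by $\Pf A$.

Hence each entry of $(A+sB)^{-1}$ is a quotient of two polynomials in $s$ whose coefficients up to order $\ell$ lie in $\mathcal O$, and the denominator has constant term $1$. Therefore the coefficient of $s^\ell$ in the power series $(A+sB)^{-1}$ is a matrix over $\mathcal O$. This coefficient is $(-A^{-1}B)^\ell A^{-1}$. Taking the degree of its determinant gives
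$$2\ell\,\big(w(N)-w(M)\big)-2w(M)\le0.\qedhere$$
\end{proof}

A {\em move} from a matching $M$ is a pair $(X,Y)$ with $X\subseteq M$, $Y\subseteq E\setminus M$, $|X|\le2\ell$, and $|Y|\le\ell$, such that $(M\setminus X)\cup Y$ is a matching. We allow $X=Y=\emptyset$.

\begin{lemma}\label{lem:move}
Let $x\in P$ and $y=\frac{\ell}{\ell+1}x$. From any matching $M$ there is a random move $(X,Y)$ such that, in every coordinate,
\begin{equation}\label{eq:move}
\Ex[\one_Y-\one_X]\ge\tfrac1n(y-\one_M).
\end{equation}
\end{lemma}

\begin{proof}
Given a weighting $w$, let $g\ge0$ be the maximum of $w(Y)-w(X)$ over all moves. By linear programming duality it suffices to show that $gn\ge w\cdot y-w(M)$.

By Observation \ref{obs}, every matching $M'$ with $|M'\setminus M|\le\ell$ is contained in the result of a move, so $w(M')\le w(M)+g$. Let $w'$ equal $w$ on $M$ and $(w-g)^+$ elsewhere. Then $M$ and $w'$ satisfy the hypothesis of Lemma \ref{lem:local}. Consequently
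$$w\cdot x-gn\le\nu(w)-gn\le\nu(w')\le(1+1/\ell)w(M).$$
Thus $gn\ge(1+1/\ell)(w\cdot y-w(M))$, which is enough since $g\ge0$.
\end{proof}

We now iterate these moves, in the spirit of the swap rounding of Chekuri, Vondr\'ak, and Zenklusen \cite{cvz}.

\begin{proof}[Proof of Lemma \ref{lem:a}]
Let $M_0=\emptyset$, and obtain $M_{i+1}$ from $M_i$ by a random move $(X,Y)$ as in Lemma \ref{lem:move}. Put $\gamma=1/\ell$ and let $p\in[0,1/(2\ell^2)]^E$. The quantity $\xi=p(X)-p(Y)$ has $|\xi|\le\gamma$, so
$$\exp\xi\le1+\xi+\xi^2\le1+(1+\gamma)p(X)-(1-\gamma)p(Y).$$
By \eqref{eq:move}, a line $e\in M_i$ lies in $X$ with probability at most $(1-y_e)/n$, and a line $e\notin M_i$ lies in $Y$ with probability at least $y_e/n$. Therefore
$$\Ex[\exp\xi\mid M_i]\le\exp\Big(\frac{1+\gamma}n\,p(M_i)-\frac{1-\gamma}n\,p\cdot y\Big).$$
Write $\phi_i(p)=\Ex\exp(-p(M_i))$ and $\rho=1-(1+\gamma)/n\in[0,1]$. We have shown that
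$$\phi_{i+1}(p)\le\phi_i(\rho p)\exp\Big(-\frac{1-\gamma}n\,p\cdot y\Big).$$
Since $\phi_0=1$ and $\rho^{n\ell}\le\exp(-\ell)\le\gamma$, iteration gives
$$-\ln\phi_{n\ell}(p)\ge\frac{1-\gamma}{1+\gamma}\,(1-\rho^{n\ell})\,p\cdot y\ge\frac{(1-\gamma)^2}{(1+\gamma)^2}\,p\cdot x\ge(1-4\gamma)\,p\cdot x.$$
So $M=M_{n\ell}$ has the required property.
\end{proof}

\section{Tight weightings and test sets}\label{sec:count}

We now prove Lemma \ref{lem:b}. Call a weighting {\em tight} if every line belongs to a matching of maximum weight. Any weighting can be made tight, without changing the maximum weight of a matching, by raising its coordinates one at a time. So only tight weightings are needed to test membership in a multiple of $P$.

Our first step describes them by few parameters. For $F$-linear maps $u,v:V\to K$ and a line $e$, let
$$[u,v]_e=u(a_e)v(b_e)-u(b_e)v(a_e).$$
Let $E^*$ consist of $E$ together with all lines spanned by two coordinate vectors.

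\begin{lemma}\label{lem:param}
Suppose that $\dim V=2r$ and that $w$ is a tight weighting of $E$. There is a matching $M\subseteq E^*$ of size $r$, a partition of $M$ into nonempty sets $M_1,\dots,M_h$, and $F$-linear maps $u_i,v_i:V\to K$ vanishing on the lines of $M\setminus M_i$, such that
$$w_e=\min_{1\le i\le h}\big(-\deg[u_i,v_i]_e\big)\qquad\text{for every }e\in E.$$
\end{lemma}

\begin{proof}
Give the added lines weight zero. Every matching in $E$ can be extended by added lines to a matching of size $r$. So by \eqref{eq:pf}, the polynomial
$$f(z)=t^{-\nu(w)}\Pf\Big(\sum_{e\in E^*}t^{w_e}z_e\omega_e\Big)$$
has coefficients in $\mathcal O$. Its residue $g(z)$ is a homogeneous multilinear polynomial over $F$, whose monomials correspond to the matchings of size $r$ and weight $\nu(w)$. As $w$ is tight, $z_e$ occurs in $g$ for every $e\in E$.

Write $g=g_1\cdots g_h$ with each $g_i$ irreducible over $F$. The factors are homogeneous and multilinear, and no two share a variable. Choose a monomial $\prod_{e\in M_i}z_e$ of each $g_i$, and let $M=\bigcup_iM_i$. This is a matching of size $r$.

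Fix $i$, and let $f_i$ be obtained by differentiating $f$ once in each variable $z_e$ with $e\in M\setminus M_i$. The residue of $f_i$ is a nonzero constant multiple of $g_i$. Let $V_i$ be the quotient of $V$ by the span of $M\setminus M_i$, and let $\bar\omega_e$ be the matrix formed from the images of $a_e,b_e$ in $V_i$. By \eqref{eq:pf}, $f_i$ is a nonzero constant multiple of $\Pf A_i(z)$, where
$$A_i(z)=\sum_{e\in E^*}t^{w_e}z_e\bar\omega_e.$$

We evaluate $f_i$ at a generic zero. Choose a variable $z_0$ that occurs in $g_i$, and write $f_i=\sigma z_0+\tau$, where $\sigma$ and $\tau$ do not involve $z_0$. Regard the other variables as distinct indeterminates of $F'$. Then $\sigma,\tau\in\mathcal O$ and $\sigma$ has nonzero residue. Setting $z_0=-\tau/\sigma$ gives a point $\zeta$ with coordinates in $\mathcal O$ and $f_i(\zeta)=0$. We claim that
\begin{equation}\label{eq:grad}
\deg\frac{\partial f_i}{\partial z_e}(\zeta)\le0\text{ for all }e,\quad\text{with equality if $z_e$ occurs in $g_i$.}
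\end{equation}
The inequality holds because $\mathcal O$ is a ring. If it is strict, then $\partial g_i/\partial z_e$ vanishes when $z_0$ is replaced by the root of $g_i$, regarded as a linear polynomial in $z_0$. Since $g_i$ is irreducible, Gauss's lemma shows that $g_i$ divides $\partial g_i/\partial z_e$. The latter has smaller total degree, so it is zero. This proves \eqref{eq:grad}.

The matrix $A=A_i(\zeta)$ is alternating, singular, and of even order, so its kernel has dimension at least two. After a change of basis over $K$, it is the direct sum of a $2\times2$ zero block and a matrix $A'$. In this basis, the derivative of the Pfaffian at $A$ in the direction of an alternating matrix $\Omega$ is $\Omega_{12}\Pf A'$. In the original basis it therefore has the form $u^T\Omega v$, for two vectors $u,v$ over $K$ that do not depend on $\Omega$. Absorbing constants into $u$, we obtain $F$-linear maps $u_i,v_i:V_i\to K$ with
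$$\frac{\partial f_i}{\partial z_e}(\zeta)=t^{w_e}[u_i,v_i]_e\qquad\text{for all }e.$$
By \eqref{eq:grad}, $w_e\le-\deg[u_i,v_i]_e$, with equality if $z_e$ occurs in $g_i$. For each $e\in E$ this happens for some $i$.
\end{proof}

To turn parameters into a count, we adapt to degrees the bound of R\'onyai, Babai, and Ganapathy \cite{rbg} on zero-patterns of polynomials.

\begin{lemma}\label{lem:patterns}
Let $q_1,\dots,q_N$ be polynomials over $K$ in $d$ variables, each of total degree at most two. As $u$ ranges over $K^d$, the set $Z(u)=\{i:q_i(u)\in\mathcal O\}$ takes at most $(2N+1)^d$ values.
\end{lemma}

\begin{proof}
Take points $u_1,\dots,u_m$ whose sets $Z(u_k)$ are distinct and listed in order of nondecreasing size. Let $y$ be an indeterminate of $F'$ that appears in none of these points or polynomials. Then $\deg(q_i(u_k)-y)=\max\{\deg q_i(u_k),0\}$. Define the rational functions
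$$h_k=\prod_{i\in Z(u_k)}\frac1{q_i-y}.$$
Each $h_k(u_l)$ lies in $\mathcal O$, and has nonzero residue precisely if $Z(u_k)\subseteq Z(u_l)$. So the matrix of residues is triangular with nonzero diagonal, and $h_1,\dots,h_m$ are linearly independent over $K$. Multiplying them by $\prod_{i=1}^N(q_i-y)$ gives $m$ linearly independent polynomials in $d$ variables, each of total degree at most $2N$.
\end{proof}

\begin{corollary}\label{cor:count}
Suppose that $\dim V=2r$ with $r\le n+1$, and let $\theta\ge1/(2n)$. As $w$ ranges over the tight weightings with all entries at most $1$, the vector $\lfloor w/\theta\rfloor$ takes at most $n^{O(r)}$ values.
\end{corollary}

\begin{proof}
There are at most $((n+2r^2)r)^r$ choices for $M$ and its partition in Lemma \ref{lem:param}. Fix one. The pair $u_i,v_i$ is then specified by $4|M_i|$ elements of $K$, and $[u_i,v_i]_e$ is a quadratic polynomial in them. For an integer $1\le b\le2n$, we have $w_e\ge b\theta$ precisely if $t^{b\theta}[u_i,v_i]_e\in\mathcal O$ for every $i$. Apply Lemma \ref{lem:patterns} for each $i$, with $N=2n^2$. This leaves at most $\prod_i(4n^2+1)^{4|M_i|}=(4n^2+1)^{4r}$ possibilities for $\lfloor w/\theta\rfloor$.
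\end{proof}

This bound is too weak for a weighting whose heavy lines have small matching number, because it charges for the whole of $V$. The next lemma lets us discard the light lines. For $\theta\ge0$ let $w^\theta$ be the weighting with entries $(w_e-\theta)^+$.

\begin{lemma}\label{lem:shift}
Let $w$ be tight and let $\theta\ge0$. Every line $e$ belongs to a matching $N$ with $w^\theta(N\setminus\{e\})\ge\nu(w^\theta)-w_e$.
\end{lemma}

\begin{proof}
Take $a_e,b_e$ as the first two basis vectors of $V$. Let $A=\sum_{f\in E}t^{w_f}z_f\omega_f$, where the $z_f$ are distinct indeterminates of $F'$. By repeatedly pivoting on an entry of largest degree, we find a matrix $Q$, invertible over $\mathcal O$, such that $QAQ^T$ is the direct sum of a zero matrix and of $2\times2$ blocks with off-diagonal entries $\pm t^{\alpha_i}$. Order the blocks so that $\alpha_1\ge\alpha_2\ge\cdots$, and continue this sequence with $-\infty$.

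The principal sub-Pfaffians of order $2q$ of either of $A$ and $QAQ^T$ are $\mathcal O$-linear combinations of those of the other. So for both matrices their largest degree is $\alpha_1+\dots+\alpha_q$. By \eqref{eq:pf}, this is the maximum weight of a matching with exactly $q$ lines. Hence
$$\nu(w^\theta)=\max_{q\ge0}\,(\alpha_1+\dots+\alpha_q-q\theta)=\sum_i(\alpha_i-\theta)^+.$$
Deleting the first two rows and columns of $A$ corresponds to passing to $V/e$. Let $\alpha'_1\ge\alpha'_2\ge\cdots$ be the sequence of this submatrix. The same argument shows that
$$\mu(\theta):=\max\{w^\theta(N\setminus\{e\}):N\text{ is a matching containing }e\}=\sum_i(\alpha'_i-\theta)^+.$$

From the block form, for every real $s$ the number $2|\{i:\alpha_i>s\}|$ is the least rank of a matrix that differs from $A$ by entries of degree at most $s$. This least rank cannot increase when we pass to a submatrix, so $\alpha'_i\le\alpha_i$ for all $i$. It follows that each $(\alpha_i-\theta)^+-(\alpha'_i-\theta)^+$ is a nonincreasing function of $\theta$. Therefore $\nu(w^\theta)-\mu(\theta)\le\nu(w)-\mu(0)$, and the right side equals $w_e$ because $w$ is tight.
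\end{proof}

For each $1\le r\le n+1$, map the lines of $E$ into a space of dimension $2r$ by a fixed matrix of distinct indeterminates. We obtain a family $E_r$ of lines over an extension of $F$, indexed by $E$. Its matchings are exactly the matchings of $E$ of size at most $r$.

\begin{corollary}\label{cor:approx}
Let $w$ be a tight weighting of $E$, let $\theta>0$, and let $j=\nu(\{e:w_e\ge\theta\})$. There is a tight weighting $w'$ of $E_{j+1}$ with $w^\theta\le w'\le w$.
\end{corollary}

\begin{proof}
The support of $w^\theta$ has matching number at most $j$, so the maximum $w^\theta$-weight of a matching is the same in $E_{j+1}$ as in $E$. Without changing this maximum, raise $w^\theta$ to a tight weighting $w'$ of $E_{j+1}$.

Given $e$, take $N$ from Lemma \ref{lem:shift}, and delete from it every line $f\ne e$ with $w^\theta_f=0$. Now $|N|\le j+1$, so $N$ is a matching of $E_{j+1}$. Thus $w'_e+w^\theta(N\setminus\{e\})\le\nu(w^\theta)$, which gives $w'_e\le w_e$.
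\end{proof}

The test sets arise by comparing these approximations at consecutive scales.

\begin{proof}[Proof of Lemma \ref{lem:b}]
Put every singleton into $\mathcal S_1$. Let $I=\lceil\log_2n\rceil$, and let $\theta_i=2^{-i}$ for $0\le i\le I$.

Consider any tight weighting $w$ whose largest entry is $1$. Let $j_i=\nu(\{e:w_e\ge\theta_i\})$, so that $1\le j_0\le\dots\le j_I\le n$. Let $w'_i$ be the weighting given by Corollary \ref{cor:approx} for $\theta_i$, and define
$$w^{(i)}=\theta_i\big(\lfloor w'_i/\theta_i\rfloor-2\big)^+.$$
In every coordinate,
$$(w-4\theta_i)^+\le w^{(i)}\le(w-2\theta_i)^+.$$
Hence $w^{(0)}=0$. For $i\ge1$, the vector $(w^{(i)}-w^{(i-1)})/\theta_i$ has entries in $\{0,1,\dots,6\}$, and vanishes outside $\{e:w_e\ge\theta_i\}$. For $1\le b\le6$, let $S_{i,b}$ be the set on which it is at least $b$, and put $S_{i,b}$ into $\mathcal S_{j_i}$. Doing this for every such $w$ defines the families.

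We have $\nu(S_{i,b})\le j_i$. Moreover, $S_{i,b}$ is determined by $i$, $b$, and the two vectors $\lfloor w'_{i-1}/\theta_{i-1}\rfloor$ and $\lfloor w'_i/\theta_i\rfloor$. Suppose $j_i=j$. There are at most $6Ij$ choices for $i$, $b$, and $j_{i-1}$. Corollary \ref{cor:count}, applied to $E_{j_{i-1}+1}$ and $E_{j+1}$, then leaves $n^{O(j)}$ choices for the two vectors. This proves (i).

For (ii), let $w$ be as above, so that $\nu(w)\ge1$. We have
$$w=\sum_{i=1}^I\sum_{b=1}^6\theta_i\one_{S_{i,b}}+(w-w^{(I)}),$$
and the entries of $w-w^{(I)}$ lie in $[0,4/n]$. The hypothesis on $x$ therefore gives
$$w\cdot x\le w\cdot y+\beta\Big(6\sum_{i=1}^I\theta_ij_i+4\Big).$$
Build a matching $M$ greedily, in order of decreasing weight. By Observation \ref{obs}, it has at least $j_i/2$ lines of weight at least $\theta_i$. Thus
$$\sum_i\theta_ij_i\le2\sum_{e\in M}\ \sum_{i:\,\theta_i\le w_e}\theta_i\le4w(M)\le4\nu(w).$$
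We conclude that $w\cdot x\le(\alpha+28\beta)\nu(w)$. By scaling, this holds for every tight weighting, and hence for every weighting. So $x\in(\alpha+28\beta)P$.
\end{proof}

\section{Completing the proof}\label{sec:proof}

\begin{proof}[Proof of Lemma \ref{lem:c}]
Let $L=2m/(1-252/\ell)$. Since $\ell\ge504$, we have $m\le L-m\le(1+1008/\ell)m$.

We process the colours one at a time, in any order, and maintain a vector $x$. If $e\in R$ is uncoloured and $s_e$ colours of its list have been processed, then $x_e=1/(L-s_e)$. Every other line has $x_e=0$. The initial value of $x$ is $y=\one_R/L$, which lies in $(1-252/\ell)P$.

If $x\notin P$ at any time, we halt. Otherwise, to process the colour $c$, let $T$ be the set of uncoloured lines of $R$ whose list contains $c$. Draw a random matching $M$ from Lemma \ref{lem:a}, applied to the current $x$, and give colour $c$ to the lines of $M\cap T$.

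For $e\in T$ let $x'_e=1/(L-s_e-1)$. Then $x'_e\le1/m$ and $x'_e-x_e=x'_ex_e$. Fix a test set $S\in\mathcal S_j$. In this step $x(S)$ changes by
$$\delta=\sum_{e\in S\cap T}x'_e\big(x_e-\one_M(e)\big).$$
Let $\Lambda=m/(2\ell^2)$, and let $p$ equal $\Lambda x'$ on $S\cap T$ and zero elsewhere. Then $\Lambda\delta=p\cdot x-p(M)$. So conditionally on the past, Lemma \ref{lem:a} gives
$$\Ex\exp(\Lambda\delta)\le\exp\Big(\frac{4\Lambda}\ell\sum_{e\in S\cap T}(x'_e-x_e)\Big).$$
Let $D$ be the total of the sums $\sum_{e\in S\cap T}(x'_e-x_e)$ over the steps taken so far. We have shown that
$$\exp\Big(\Lambda\big(x(S)-y(S)-4D/\ell\big)\Big)$$
is a nonnegative supermartingale with initial value $1$.

The contribution of each line to $D$ telescopes to at most $1/m$. Thus $D\le|S\cap R|/m\le2j$ at all times. By the maximal inequality for supermartingales, the probability that $x(S)$ ever exceeds $y(S)+9j/\ell$ is at most
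$$\exp(-\Lambda j/\ell)=\exp\big(-mj/(2\ell^3)\big)\le n^{-(C_1+3)j}.$$
By Lemma \ref{lem:b}(i), the probability that this happens for some test set is at most $\sum_{j\ge1}n^{-3j}\le n^{-2}$.

Suppose it happens for none. Then Lemma \ref{lem:b}(ii), with $\beta=9/\ell$, shows that $x\in P$ throughout, so we never halt. At the end $x=\one_{R'}/(L-m)$, and therefore $\chi_f(R')\le L-m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k=k_0=\chi_f(E)$ and $\lambda=\ln n$, and let $C_3$ be a sufficiently large absolute constant. As long as $k_i\ge C_3\lambda$, define
$$m_i=\lceil k_i/2\rceil,\qquad\ell_i=\Big\lfloor\Big(\frac{m_i}{C_2\lambda}\Big)^{1/3}\Big\rfloor,\qquad k_{i+1}=\Big(1+\frac{1008}{\ell_i}\Big)m_i.$$
By the choice of $C_3$ we have $\ell_i\ge10^4$ and $k_{i+1}\le\frac23k_i$. Furthermore,
$$m_i+k_{i+1}\le k_i+O(k_i^{2/3}\lambda^{1/3}).$$
Let $s$ be the first index with $k_s<C_3\lambda$, and set $m_s=\lceil2k_s\rceil$. Since $k_s\le\min\{k,C_3\lambda\}$, we have $m_s=O(k^{2/3}\lambda^{1/3})$. Summing a geometric series gives
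$$\sum_{i=0}^sm_i\le k+O(k^{2/3}\lambda^{1/3}).$$

If $s=0$, the theorem follows from Lemma \ref{lem:easy}. Otherwise $k\ge\lambda$. Let $q_i=m_i+\lceil C_4(\sqrt{m_i\lambda}+\lambda)\rceil$ for a large absolute constant $C_4$, and let $q=\sum_{i=0}^sq_i$. The $k_i$ decrease geometrically and $s=O(1+\log(k/\lambda))$, so
$$q=\sum_im_i+O(\sqrt{k\lambda})\le k+O(k^{2/3}\lambda^{1/3}).$$

Given lists of size $q$, assign each colour independently to one of the stages $0,\dots,s$, choosing stage $i$ with probability $q_i/q$. By the Chernoff bound, a given list has fewer than $m_i$ colours of stage $i$ with probability at most $n^{-3}$. Since $s\le k\le n$, there is an assignment under which every list has at least $m_i$ colours of every stage $i$.

Now apply Lemma \ref{lem:c} for $i=0,\dots,s-1$, using the colours of stage $i$. After stage $i$, the uncoloured lines have fractional chromatic number at most $k_{i+1}$. Finally, Lemma \ref{lem:easy} colours the remaining lines with the colours of stage $s$.
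\end{proof}

\section{Algorithmic considerations}\label{sec:algo}

We now prove Theorem \ref{thm:algo}. The Pfaffians and test sets appear only in the analysis, so the algorithm needs neither a representation of the lines nor an optimal fractional colouring. Fix an integer $\ell\ge10^4$ that is large in terms of $\epsilon$. For each guess $k\in\{1,\dots,n\}$, set $k_0=k$ and proceed as follows.

\begin{enumerate}
\item For $i=0,1,\dots$, as long as $m_i=\lceil k_i/2\rceil$ is at least $C_2\ell^3\ln n$, run the process of Lemma \ref{lem:c} on the uncoloured lines. Give them all the same list of $m_i$ new colours, and set $k_{i+1}=(1+1008/\ell)m_i$.
\item While uncoloured lines remain, give a new colour to a maximal matching among them.
\end{enumerate}
We return the best colouring found.

In Step 1, each random matching is produced by $n\ell$ random moves. There are $n^{O(\ell)}$ moves from any matching, and we can list them by testing subfamilies. A distribution satisfying \eqref{eq:move} is then a solution of an explicit linear program of polynomial size. We do not test whether $x\in P$. Instead, if one of these programs is infeasible we go directly to Step 2. By Lemma \ref{lem:move}, this cannot happen while $x\in P$. The running time is therefore polynomial for fixed $\epsilon$.

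Consider the guess $k=\lceil\chi_f(E)\rceil$. There are at most $n$ rounds in Step 1, and by the proof of Lemma \ref{lem:c} each fails with probability at most $n^{-2}$. So with probability at least $1-1/n$ they all succeed. The $k_i$ decrease geometrically and $m_i+k_{i+1}\le k_i+2+1008m_i/\ell$. Hence Step 1 uses at most $k+O(k/\ell+\log n)$ colours, and it leaves a set $R$ with $\chi_f(R)=O(\ell^3\log n)$.

By Observation \ref{obs}, each matching chosen in Step 2 contains at least a $1/(2\chi_f(R))$ fraction of the lines that remain. So Step 2 uses $O(\ell^3\log^2n)$ colours. This proves Theorem \ref{thm:algo}.

\section{Conclusion}

We have shown that integer, list, and fractional colourings by linear matroid matchings use asymptotically the same number of colours, provided that this number is large compared with $\log n$. In one respect this falls short of Theorem \ref{thm:kahn}, which has no such proviso. The logarithm comes from our union bounds. For multigraphs the Local Lemma takes their place, but lines in a vector space offer no evident notion of locality. We expect nonetheless that the dependence on $n$ can be removed:

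\begin{conjecture}
For every $\epsilon>0$ there is a $k$ such that any family $E$ of lines in a vector space with $\chi_f(E)\ge k$ satisfies $\ch(E)\le(1+\epsilon)\chi_f(E)$.
\end{conjecture}

\end{document}
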